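\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Vm}{\mathcal{V}}
\newcommand{\Ff}{\mathfrak{F}}
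\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spherical data of parabolic orbits and fixed loci]{Homogeneous spherical data of parabolic orbits and fixed loci in spherical embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gagliardi and Hofscheier computed the homogeneous spherical datum of a $G$-orbit in a complex spherical $G$-variety $X$ and the colored fan of its closure. We extend both results. Let $A$ be any closed subgroup of a maximal torus and $P$ any parabolic subgroup of the connected centralizer of $A$. For every $P$-orbit $O$ in the fixed locus $X^A$, we read off the homogeneous spherical datum of $O/P_u$ from a slice of a polytope. When $P$ is the whole connected centralizer, we also obtain the colored fan of the normalized closure of $O$.
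\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$ with a connected reductive group $G$, a Borel subgroup $B$, and a maximal torus $T\subseteq B$. Let $R\supseteq R^+\supseteq S$ be the sets of roots, positive roots, and simple roots in the character lattice $\X(T)$. Let $W$ be the Weyl group and $(\cdot,\cdot)$ a rational $W$-invariant scalar product. A spherical homogeneous space is determined by its \emph{homogeneous spherical datum} \cite{Lu01,Lo1}. This consists of the weight lattice, the spherical roots, the simple roots which move no color, and the colors of type $a$ with their linear forms $\rho(D)$ on the weight lattice.

Let $X$ be a spherical embedding and $X_0\subseteq X$ a $G$-orbit. Gagliardi and Hofscheier \cite[Theorems~1.1 and~1.2]{GH} expressed the datum $(\Mm,\Sigma,S^p,\Dm^a)$ of $X_0$ and the colored fan of $\overline{X_0}$ through the combinatorial invariants of $X$.

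Many other spherical homogeneous spaces arise from $X$. Let $A\subseteq T$ be a closed subgroup, possibly disconnected, and $G_A$ the identity component of its centralizer. Let $P=L\ltimes P_u$ be a parabolic subgroup of $G_A$ with $T\subseteq L$. For every $P$-orbit $O\subseteq X_0^A$, the quotient $O/P_u$ is a spherical homogeneous $L$-space. For $A=1$ we are looking at all orbits of all parabolic subgroups of $G$. For $P=G_A$ we are looking at the components of $X_0^A$, for instance at the fixed locus of an arbitrary semisimple element. The case treated in \cite{GH} is $A=1$, $P=G$. We determine the datum of $O/P_u$ in all cases. By \cite{GH}, it is enough to do so in terms of the datum of $X_0$. The spherical roots of $O/P_u$ need not be proportional to $W$-conjugates of those of $X_0$ (Examples~\ref{ex:par} and~\ref{ex:fix}).

The answer requires some notation. After passing to a finite cover, $G$ is the product of a simply connected semisimple group and a torus $C$. Let $\Dm$ be the set of all colors of $X_0$ and $\Vm$ its valuation cone. For $D\in\Dm$ let $\omega_D$ be the sum of the fundamental weights of the simple roots moving $D$, doubled if $D$ has type $2a$. Choose a regular projective fan $\Ff$ with support $\Vm$ and primitive ray generators $v_1,\dots,v_r$. It defines a smooth projective toroidal embedding $X_0\hookrightarrow\Xh$ with boundary divisors $E_1,\dots,E_r$. Put $\rho(E_i)=v_i$ and $\Em=\Dm\cup\{E_1,\dots,E_r\}$. Choose real numbers $n_E$, $E\in\Em$, which are \emph{linearly independent over $\Q$} and such that $\sum n_EE$ is ample. Ampleness is a combinatorial condition, recalled in Section~\ref{sec:gen}. We abbreviate an index $E_i$ to $i$. Put
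\[
\kappa=\sum_{D\in\Dm}n_D\omega_D,\qquad \Am=\kappa+\Mm_\R,\qquad \ell_E(\xi)=\langle\rho(E),\xi-\kappa\rangle+n_E\quad(\xi\in\Am).
\]
Let $W_\Sigma$ be generated by the orthogonal reflections $s_\sigma$, $\sigma\in\Sigma$. We use two polytopes:
\begin{align*}
\Pi&=\{\xi\in\Am:\ell_E(\xi)\ge0\text{ for all }E\in\Em\},\\
\Delta&=\{\xi\in\Am:\ell_i(u\xi)\ge0\text{ for all }1\le i\le r,\ u\in W_\Sigma\}.
\end{align*}

For a vertex $\nu$ of $\Pi$, let $\Gamma_\nu$ be the set of $\gamma\in\Mm$ with $\langle v_i,\gamma\rangle=0$ whenever $\ell_i(\nu)=0$ and $\langle\rho(D),\gamma\rangle\ge0$ whenever $\ell_D(\nu)=0$. These are the lattice points of a strictly convex rational cone, so their generating series is a rational function on $T$. With $W_\nu$ the stabilizer of $\nu$ in $W$, we define the rational function
\[
F_\nu=\sum_{w\in W_\nu}w\Big(\prod_{\beta\in R^+}(1-e^\beta)\sum_{\gamma\in\Gamma_\nu}e^\gamma\Big).
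\]
Call $\Psi\subseteq R$ \emph{$\nu$-admissible} if $(\Psi+\Psi)\cap R\subseteq\Psi$, if $(\beta,\nu)\le0$ for all $\beta\in\Psi$, and if $\Psi\cap\nu^\perp$ is stable under $-1$. When $F_\nu\ne0$, we shall see that there are a unique $W_\nu$-orbit $\Rm(\nu)$ of $\nu$-admissible sets and a unique integer $m(\nu)>0$ with
\begin{equation}\label{eq:R}
F_\nu=m(\nu)\sum_{\Psi\in\Rm(\nu)}\ \prod_{\beta\in\Psi}(1-e^{-\beta}).
\end{equation}
So $\Rm(\nu)$ and $m(\nu)$ are found by testing finitely many subsets of $R$. The $W$-conjugates of the vertices with $F_\nu\neq0$ are called \emph{marked points}. We put $\Rm(w\nu)=w\Rm(\nu)$ and $m(w\nu)=m(\nu)$.

A marked point has a unique expansion $\nu=\sum_En_E\chi_E(\nu)$ with $\chi_E(\nu)\in\X(T)_\Q$. Choosing $w\in W$ with $w^{-1}\nu\in\Pi$, we set
\[
\Mm(\nu)=\sum_{i=1}^r\Z\chi_i(\nu),\qquad \Am(\nu)=\nu+\Mm(\nu)_\R,\qquad \Delta(\nu)=\Am(\nu)\cap w\Delta .
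\]
The slice $\Delta(\nu)$ does not depend on $w$ (Lemma~\ref{lem:slice}).

Finally, choose a cocharacter $\lambda$ of $T$ such that the roots of $P$ are the roots of $G_A$ on which $\lambda$ is nonnegative. Let $S_L$ be the set of simple roots of $L$ for the Borel subgroup $B\cap L$. Fix a total order on the group $\X(T)$ such that $\chi\succ0$ whenever $\langle\lambda,\chi\rangle>0$ or $\chi\in S_L$.

\begin{theorem}\label{thm:1}
The $P$-orbits in $X_0^A$ are indexed by the triples $(\nu,\Psi,j)$, where $\nu$ is a marked point, $\Psi\in\Rm(\nu)$, and $1\le j\le m(\nu)$, subject to
\begin{equation}\label{eq:label}
-S_L\subseteq\Psi,\qquad \chi_i(\nu)|_A=1\ \text{ and }\ \chi_i(\nu)\succeq0\ \text{ for }1\le i\le r.
\end{equation}
Let $O$ be the orbit of such a triple, and let $\Phi$ be the face of $\Delta(\nu)$ on which $\lambda$ is maximal. Call an edge $[\nu',\nu'']$ of $\Phi$ \emph{crossing} if $\nu'$ is $L$-dominant and $\nu''$ is not. The homogeneous spherical datum $(\Mm_O,\Sigma_O,S_O^p,\Dm_O^a)$ of $O/P_u$ is as follows.
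\begin{enumerate}
\item[(a)] $\Mm_O=\Mm(\nu)$ and $S^p_O=S_L\cap\nu^\perp$.
\item[(b)] $\Sigma_O$ consists of the primitive elements of $\Mm_O$ on the rays $\R_{\ge0}(\nu'-\nu'')$, where $[\nu',\nu'']$ runs through the crossing edges.
\item[(c)] For $\alpha\in\Sigma_O\cap S_L$, choose a crossing edge parallel to $\alpha$. The marked points on it whose lattice has smaller rank than $\Mm_O$ form an $s_\alpha$-orbit $\{\nu_\alpha^+,\nu_\alpha^-\}$, possibly with $\nu_\alpha^+=\nu_\alpha^-$. We have $\Mm_O=\Z\alpha\oplus\Mm(\nu_\alpha^\pm)$, and the two colors $D_\alpha^\pm$ moved by $\alpha$ satisfy
\[
\langle\rho(D_\alpha^\pm),\alpha\rangle=1,\qquad\langle\rho(D_\alpha^\pm),\Mm(\nu_\alpha^\pm)\rangle=0.
\]
These colors make up $\Dm_O^a$. Two of them belonging to different simple roots are equal if and only if their linear forms are equal.
\end{enumerate}
\end{theorem}

For the second result let $P=L=G_A$ and $\lambda=0$, so that $O$ is a component of $X_0^A$. Its colors and its valuation cone $\Vm_O$ are known from Theorem~\ref{thm:1}. Choose $\Ff$ such that $\Cm\cap\Vm$ is a union of cones of $\Ff$ for every colored cone $(\Cm,\Fm)$ of $\overline{X_0}$. Given such a colored cone, put $\chi_\Fm=\sum_{D\in\Dm\setminus\Fm}\chi_D$, and let $\xi$ range over $\chi_\Fm(\nu)+\Mm_{O,\Q}$. Each $v\in\Vm_O$ attains its minimum on $\Delta(\nu)$ at some $L$-dominant vertex $\nu'$. This vertex is a marked point, and we put
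\[
\tau(v)=-\sum_{i=1}^r\langle v,\chi_i(\nu')\rangle v_i\in\Vm,\qquad o_v(\xi)=\langle v,\xi-\chi_\Fm(\nu')\rangle .
\]
For a color $D'$ of $O$ put
\[
o_{D'}(\xi)=\begin{cases}
\langle\rho(D'),\xi-\chi_\Fm(\nu_\alpha^\pm)\rangle&\text{if }D'=D_\alpha^\pm,\\
\langle\alpha^\vee,\xi\rangle&\text{if $D'\notin\Dm_O^a$ is moved by $\alpha\in S_L$.}
\end{cases}
\]
Let $\Theta$ be the polyhedron on which all $o_{D'}$ and all $o_v$ with $\tau(v)\in\Cm$ are nonnegative.

\begin{theorem}\label{thm:2}
For $v\in\tau^{-1}(\Cm)$, let $\Theta_v$ be the face of $\Theta$ on which $o_v$ vanishes. Let $\Cm_v$ be the inner normal cone of $\Theta$ along $\Theta_v$, and let $\Fm_v$ be the set of colors $D'$ of $O$ such that $o_{D'}$ vanishes on $\Theta_v$. As $(\Cm,\Fm)$ and $v$ vary, the pairs $(\Cm_v,\Fm_v)$ form the colored fan of the normalization of the closure of $O$ in $X$.
\end{theorem}

Besides \cite{GH}, the closest earlier result is Luna's localization \cite{Lu97}, extended by Knop \cite{Kn14}, which covers the open $P$-orbit for $A=1$. The weight lattices of $B$-orbits were studied by Knop \cite{Kn95}, and their relation to fixed loci of tori by Ressayre \cite{Re}. For symmetric spaces the structure of parabolic orbits is described in \cite{BH}. Gandini and Pezzini \cite{GP} attached polytopes to $B$-orbits when the stabilizer is strongly solvable. We know of no earlier formula for the spherical roots or the colors of a general $O/P_u$.

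The idea of indexing orbits by Bia\l ynicki-Birula cells is due to Brion and Luna \cite{BL}, and the surfaces used for part~(c) occur in \cite[Section~7]{Br97}. The main new step is Proposition~\ref{prop:sheet}, which places a component of a fixed locus in a single $W$-translate of $W_\Sigma\Pi$. It rests on a smoothness property of the invariant moment map of the kind used by Knop in \cite{Kn11}.

Section~\ref{sec:gen} collects the results that we quote. Section~\ref{sec:fix} identifies the marked points with the weights at the $T$-fixed points of $\Xh$. Sections~\ref{sec:p1} and~\ref{sec:p2} contain the proofs of the two theorems, and Section~\ref{sec:ex} contains examples.

\subsection*{List of general notation}
\begin{center}
\begin{tabular}{ll}
$\Mm_Z$, $\Sigma_Z$, $\Vm_Z$&weight lattice, spherical roots, and valuation cone of $Z$,\\
$W_Z$&group generated by the reflections $s_\sigma$, $\sigma\in\Sigma_Z$, of $\X(T)_\R$,\\
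$\Hm_z$&weight of a linearized line bundle $\Hm$ at a $T$-fixed point $z$,\\
$B_L$, $B_L^-$&$B\cap L$ and its opposite, for a connected reductive $L\supseteq T$,\\
$\xi^+$&dominant $W$-conjugate of $\xi\in\X(T)_\R$.
\end{tabular}
\end{center}

\section{Generalities}\label{sec:gen}

A general reference for this section is \cite{Ti}. We first recall some properties of colors \cite[Section~30]{Ti}. A simple root $\alpha$ which is a spherical root moves exactly two colors. They are the colors $D$ with $\langle\rho(D),\alpha\rangle>0$, this value is $1$ for both, and their linear forms add up to the restriction of $\alpha^\vee$. Any other simple root moves at most one color. If $\omega$ is the weight of a section with divisor a color $D$, then $\langle\alpha^\vee,\omega\rangle$ is $0$ when $\alpha$ does not move $D$. Otherwise it is $2$ for type $2a$ and $1$ for the other types (Foschi, see \cite[Lemma~30.24]{Ti}).

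A spherical embedding is \emph{toroidal} if no color contains an orbit in its closure.

\begin{theorem}[{\cite{BiBr}, \cite[Section~29]{Ti}}]\label{th:log}
Let $Z$ be a smooth complete $G$-variety. Then $Z$ is a toroidal spherical variety if and only if there is a $G$-stable divisor $\partial Z$ with simple normal crossings such that $\g\otimes\Om_Z\to T_Z(-\log\partial Z)$ is surjective. In this case $\partial Z$ is the complement of the open orbit.
\end{theorem}

Surjectivity at a point means that its orbit is open in its stratum and that its stabilizer maps onto the torus which scales the normal lines of the components of $\partial Z$ through it. The local structure theorem \cite[Section~29]{Ti} gives the following.

\begin{prop}\label{prop:local}
Let $z$ be a $B^-$-fixed point in a smooth toroidal embedding. Then $z$ lies in no color, and the simple roots of a Levi subgroup of $G_z$ are those which move no color. The normal weights at $z$ of the boundary divisors through $z$ form a basis of the weight lattice. The valuations of these divisors form the negative of the dual basis.
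\end{prop}

If an equivariant map of spherical homogeneous spaces is a principal bundle under a torus, then the two spaces have the same spherical roots and their colors correspond under pullback (see \cite[Sections~4 and~6]{Kn91}).

We turn to line bundles; see \cite{Br89} and \cite[Section~17]{Ti}. An \emph{eigensection} is a nonzero $B$-semi-invariant section. If $\Hm$ is an ample linearized line bundle on a spherical variety $Z$ and $Z_1\subseteq Z$ is an orbit, then
\begin{equation}\label{eq:ample}
\begin{minipage}{0.85\textwidth}
some power of $\Hm$ has an eigensection which vanishes exactly on the $B$-stable prime divisors not containing $Z_1$.
\end{minipage}
\end{equation}
For projective $Z$, the \emph{moment polytope} $\Pi_Z$ is the closure of the set of $\chi/k$, where $\chi$ is the weight of an eigensection of $\Hm^k$. It consists of dominant points, and its affine span $\Am_Z$ is a translate of $\Mm_{Z,\R}$. It contains $\Hm_z$ for every $B^-$-fixed point $z$, and different $z$ give different vertices. For $Z=\Xh$ we linearize $\Om(E)$ so that its canonical section is $C$-invariant. The moment polytope of an integral ample divisor $\sum n_EE$ is then given by the inequalities defining $\Pi$, and $\ell_E$ measures the order of an eigensection along $E$.

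For a maximal cone $\Cm\in\Ff$ let $\nu_\Cm\in\Am$ be the point at which $\ell_i=0$ for all $v_i\in\Cm$. The divisor $\sum n_EE$ is ample if and only if, for every $\Cm$, all other $\ell_E$ are positive at $\nu_\Cm$. Thus the polyhedron
\[
Q=\{\xi\in\Am:\ell_1(\xi)\ge0,\dots,\ell_r(\xi)\ge0\}
\]
has normal fan $\Ff$, vertices $\nu_\Cm$, and recession cone $-\cone(\Sigma)$. The point $\nu_\Cm$ is the weight of our ample class on a closed orbit, so it is positive on $S\setminus S^p$ and zero on $S^p$. A spherical root lies in $\cone(S)$ and is orthogonal to $S^p$. Hence
\begin{equation}\label{eq:pos}
(\nu_\Cm,\sigma)>0\qquad\text{for all }\sigma\in\Sigma.
\end{equation}

\begin{theorem}[{\cite{Br90}, \cite[Satz~7.1]{Kn90}, \cite[Sections~3 and~7]{Kn94}}]\label{th:knop}
Let $Z$ be a spherical homogeneous space.
\begin{enumerate}
\item[(a)] The group $W_Z$ is finite and has $\Vm_Z$ as a fundamental domain. Distinct spherical roots have nonpositive scalar product. Every element of $W_Z$ agrees on $\Mm_Z$ with an element of $W$.
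\item[(b)] Let $Z$ be quasi-affine and $x$ a point of the open $B$-orbit. Let $f_\chi$ be a rational $B$-eigenfunction of weight $\chi$, and extend $\chi\mapsto d_x\log f_\chi$ to a linear map $\Mm_{Z,\C}\to T_x^*Z$. Pullback along this map is an isomorphism $\C[T^*Z]^G\to\C[\Mm_{Z,\C}]^{W_Z}$.
\end{enumerate}
\end{theorem}

Let $Z\subseteq\Pb(V)$ be a smooth projective spherical variety, where $V$ is a $G$-module. The preimage $\widetilde Z_0\subseteq V\setminus\{0\}$ of its open orbit is a quasi-affine spherical homogeneous space for $G\times\C^\times$ with the same spherical roots. We may regard $\Am_Z$ as the affine hyperplane of weights of degree one for $\widetilde Z_0$. Therefore
\begin{equation}\label{eq:lift}
\text{every element of $W_Z$ agrees on $\Am_Z$ with an element of $W$.}
\end{equation}
Choose a maximal compact subgroup $K\subseteq G$ containing the compact part of $T$, and a $K$-invariant Hermitian norm on $V$. For $x\in V\setminus\{0\}$ define the covector $\eta(x)=\partial\log\|x\|^2$, and define $\phi(x)\in\g^*$ by $\zeta\mapsto-\eta(x)(\zeta x)$. This is the moment map of $\Pb(V)$. The $K$-orbit of $\phi(x)$ contains a unique dominant point $\phi^+(x)\in\X(T)_\R$.

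\begin{theorem}[\cite{Br87}]\label{th:moment}
The map $\phi^+$ induces a homeomorphism $Z/K\to\Pi_Z$.
\end{theorem}

\begin{theorem}[\cite{Lo2}]\label{th:losev}
Two smooth affine spherical varieties whose coordinate rings are isomorphic as modules for the acting group are equivariantly isomorphic.
\end{theorem}

\begin{remark}\label{rem:generic}
The independence of the $n_E$ is used in two ways. First, the maps $\chi_E$ are defined on all of $\bigoplus_En_E\X(T)_\Q$ and commute with rational linear maps. In particular, if $\xi$ lies in a rational subspace, so do all $\chi_E(\xi)$. Second, $n=(n_E)$ lies in no rational hyperplane. So a finite Boolean combination of homogeneous rational linear equations and inequalities holds at $n$ if it holds at all rational points near $n$. To prove such an assertion, we may replace $\sum n_EE$ by a very ample divisor whose direction is arbitrarily close to that of $n$.
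\end{remark}

\section{Fixed points of the maximal torus}\label{sec:fix}

For $z\in\Xh^T$ let $\Psi_z$ be the set of roots of the Lie algebra of $G_z$, and put
\[
\mu(z)=\sum_{E\in\Em}n_E\,\Om(E)_z .
\]
Thus $\chi_E(\mu(z))=\Om(E)_z$, which we also write as $\chi_E(z)$. By conjugacy of maximal tori in $G_z$, the $T$-fixed points in $Gz$ form a single $W$-orbit. In particular $\Xh^T$ is finite.

For $\xi\in\bigoplus_En_E\X(T)_\Q$ put $I(\xi)=\{i:\chi_i(\xi)\ne0\}$, and write $I(z)=I(\mu(z))$. If $z\notin E_i$, then $\chi_i(z)=0$. The remaining $\chi_i(z)$ are the normal weights, and they are linearly independent by Theorem~\ref{th:log}. Hence $I(z)=\{i:z\in E_i\}$, so that $\mu(z)$ determines $Gz$. The tangent weights of $\Xh$ at $z$ are the roots in $R\setminus\Psi_z$ and the $\chi_i(z)$ with $i\in I(z)$.

A vertex $\nu$ of $\Pi$ is the unique solution in $\Am$ of the equations $\ell_E=0$ which it satisfies. These involve $n_i$ only if $\ell_i(\nu)=0$. Comparing coefficients, we get $\chi_i(\nu)\in\Mm_\Q$ and
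\begin{equation}\label{eq:dual}
I(\nu)=\{i:\ell_i(\nu)=0\},\qquad\langle v_j,\chi_i(\nu)\rangle=-\delta_{ij}\quad\text{for }i,j\in I(\nu).
\end{equation}

\begin{lemma}\label{lem:adm}
For $z\in\Xh^T$ the set $\Psi_z$ is $\mu(z)$-admissible.
\end{lemma}
\begin{proof}
It is the set of roots of a subalgebra, so it is closed under addition. Let $\beta\in\Psi_z$. If $-\beta\in\Psi_z$, the simple subgroup with roots $\pm\beta$ fixes $z$, and $(\beta,\mu(z))=0$. Otherwise the orbit of $z$ under this subgroup is a projective line. The ample class has degree $-\langle\beta^\vee,\mu(z)\rangle$ on it, so $(\beta,\mu(z))<0$.
\end{proof}

\begin{prop}\label{prop:lef}
The marked points are exactly the $\mu(z)$, $z\in\Xh^T$. For every vertex $\nu$ of $\Pi$ we have
\begin{equation}\label{eq:lef}
F_\nu=\sum_{\mu(z)=\nu}\ \prod_{\beta\in\Psi_z}(1-e^{-\beta}).
\end{equation}
\end{prop}
\begin{proof}
Let $\nu$ be a vertex of $\Pi$ or a dominant point of the form $\mu(z)$, and put $I=I(\nu)$. Then $E_I=\bigcap_{i\in I}E_i$ is nonempty: for a vertex this follows from \eqref{eq:dual}, because $Q$ has normal fan $\Ff$. All $z$ with $\mu(z)=\nu$ lie in the open orbit of $E_I$. Let $\Pi_I$ be the face of $\Pi$ on which $\ell_i=0$ for $i\in I$.

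Replace $n$ by an integral vector with nearly the same direction. This does not change which inequalities are tight at the vertices, nor which of the $\mu(z)$ and of the $W$-conjugates of vertices coincide. Let $\Hm$ be the resulting line bundle and $k$ large and divisible. Restriction of sections of $\Hm^k$ to $E_I$ is surjective, and no color contains $E_I$. So $H^0(E_I,\Hm^k)$ is multiplicity free with set of highest weights $k\Pi_I\cap(k\kappa+\Mm)$, and the higher cohomology vanishes.

We compute its character by the fixed point formula \cite{AB}, and again by the formulas of Weyl and Brion \cite{Br88}:
\[
\sum_{z\in E_I^T}\frac{e^{k\mu(z)}}{\prod_\theta(1-e^{-\theta})}
=\sum_{w\in W}\sum_\xi w\left(\frac{e^{k\xi}\sum_\gamma e^\gamma}{\prod_{\beta\in R^+}(1-e^{-\beta})}\right).
\]
Here $\theta$ runs through the weights of $T_zE_I$, $\xi$ through the vertices of $\Pi_I$, and $\gamma$ through $\Mm\cap\cone(\Pi_I-\xi)$. Distinct geometric sequences in $k$ are linearly independent over $\C(T)$, so we may compare the coefficients of $e^{k\nu}$. Multiply them by $\prod_{\beta\in R}(1-e^{-\beta})$. We find that the right side of \eqref{eq:lef} is $F_\nu$ if $\nu$ is a vertex of $\Pi$, and zero otherwise.

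By Lemma~\ref{lem:adm}, the constant term of $\prod_{\beta\in\Psi_z}(1-e^{-\beta})$ is the order of the Weyl group of $\Psi_z\cap\nu^\perp$. So the right side of \eqref{eq:lef} is zero only if the sum is empty.
\end{proof}

\begin{prop}\label{prop:unique}
For a marked vertex $\nu$ of $\Pi$, equation \eqref{eq:R} has exactly one solution $(\Rm(\nu),m(\nu))$. The map $z\mapsto\Psi_z$ sends $\mu^{-1}(\nu)$ onto $\Rm(\nu)$, and each of its fibers has $m(\nu)$ elements.
\end{prop}
\begin{proof}
The set $\mu^{-1}(\nu)$ lies in one $G$-orbit, so it is one $W_\nu$-orbit. Thus \eqref{eq:lef} provides a solution with the stated property, and only uniqueness remains.

Let $M\supseteq T$ be the Levi subgroup with roots $R\cap\nu^\perp$, and let $R_<=\{\beta\in R:(\beta,\nu)<0\}$. An admissible $\Psi$ defines a connected reductive group $T\subseteq M_\Psi\subseteq M$ with roots $\Psi\cap\nu^\perp$, an $M_\Psi$-module $V_\Psi$, and a smooth affine $M$-variety $Z_\Psi$:
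\[
V_\Psi=\bigoplus_{\beta\in R_<}\g_\beta\Big/\bigoplus_{\beta\in R_<\cap\Psi}\g_\beta,\qquad Z_\Psi=M\times^{M_\Psi}V_\Psi .
\]
By Frobenius reciprocity and Weyl's integration formula, the multiplicity of a simple $M$-module $U$ in $\C[Z_\Psi]$ is the constant term of
\[
\frac{\operatorname{ch}U^*}{|W(M_\Psi)|}\cdot\frac{\prod_{\beta\in\Psi}(1-e^{-\beta})}{\prod_{\beta\in R_<}(1-e^{-\beta})},
\]
expanded in powers of the $e^{-\beta}$, $\beta\in R_<$. The constant term is unchanged by averaging over $W_\nu$. For a solution of \eqref{eq:R}, the multiplicities are therefore determined by $F_\nu$ up to a common factor. This factor is determined too, since the trivial module has multiplicity one.

Take $z\in\mu^{-1}(\nu)$. The group $G_z^\circ$ lies in the parabolic subgroup $P'\supseteq B^-$ with Levi subgroup $M$, and $P'/G_z^\circ\cong Z_{\Psi_z}$ as $M$-varieties. The spherical variety $G/G_z^\circ$ contains the product of this fiber and the open cell of $G/P'$ as a $B$-stable open subset. So $Z_{\Psi_z}$ is $M$-spherical. If $\Psi$ belongs to any solution, then $\C[Z_\Psi]$ is multiplicity free as well, and $Z_\Psi\cong Z_{\Psi_z}$ by Theorem~\ref{th:losev}. The $T$-fixed points of $Z_\Psi$ form one $W_\nu$-orbit, and the tangent weights at the base point are the roots of $P'$ outside $\Psi$. Hence $\Psi\in W_\nu\Psi_z$.
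\end{proof}

From now on we identify $\Xh^T$ with the set of all triples $(\nu,\Psi,j)$.

\section{Proof of Theorem~\ref{thm:1}}\label{sec:p1}

We begin with the shape of the slices.

\begin{lemma}\label{lem:slice}
Let $\nu$ be a marked point.
\begin{enumerate}
\item[(a)] The polytope $\Am(\nu)\cap w\Delta$ is the same for all $w\in W$ with $\nu\in wW_\Sigma\Pi$.
\item[(b)] The point $\nu$ is a vertex of $\Delta(\nu)$, with tangent cone $\cone(-\chi_i(\nu):i\in I(\nu))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:lift}, Remark~\ref{rem:generic}, and the $W_\Sigma$-invariance of $\Delta$, we may assume $\nu\in w\Pi$. Then $w^{-1}\nu=\nu^+$ and $\Am(\nu)\cap w\Delta=w(\Am(\nu^+)\cap\Delta)$. The stabilizer of $\nu^+$ fixes each $\chi_i(\nu^+)$, hence fixes $\Am(\nu^+)$ pointwise.

(b) We may assume $\nu\in\Pi$. We first show that
\begin{equation}\label{eq:strict}
\ell_j(\nu)=0,\quad\sigma\in\Sigma,\quad\langle v_j,\sigma\rangle\ne0\qquad\Longrightarrow\qquad(\nu,\sigma)>0.
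\end{equation}
Since $\nu$ lies on the facet $\ell_j=0$ of $Q$, it has the form $\xi-\gamma$, where $\xi$ is a convex combination of points $\nu_\Cm$ and $\gamma\in\cone(\Sigma\cap v_j^\perp)$. Now \eqref{eq:pos} gives $(\xi,\sigma)>0$, and Theorem~\ref{th:knop}(a) gives $(\gamma,\sigma)\le0$.

Let $u=s_{\sigma_1}\cdots s_{\sigma_q}$ be a reduced word in $W_\Sigma$, and put $\beta_k=s_{\sigma_1}\cdots s_{\sigma_{k-1}}\sigma_k\in\cone(\Sigma)$. Then
\[
\ell_j(u\nu)=\ell_j(\nu)+\sum_{k=1}^q\frac{2(\nu,\sigma_k)}{(\sigma_k,\sigma_k)}\langle-v_j,\beta_k\rangle,
\]
and all terms are nonnegative. So $\nu\in\Delta$. Suppose that $\ell_j(u\nu)=0$. Then $\ell_j(\nu)=0$. The first $k$ with $\langle v_j,\sigma_k\rangle\neq0$ would contribute a positive term by \eqref{eq:strict}. So there is no such $k$, and $\ell_j\circ u=\ell_j$. Thus, near $\nu$, the polytope $\Delta$ is defined by $\ell_j\ge0$ for $j\in I(\nu)$. The assertion follows from \eqref{eq:dual}.
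\end{proof}

\begin{lemma}\label{lem:analytic}
Let $Z\subseteq\Pb(V)$ be a smooth projective spherical variety. For every $G\times\C^\times$-invariant regular function $h$ on $T^*\widetilde Z_0$ there is a $W_Z$-invariant polynomial $f$ on $\Am_Z$ such that
\[
h(\eta(x))=f(\phi^+(x))\qquad\text{for all }x\in\widetilde Z_0.
\]
Every $W_Z$-invariant polynomial arises in this way.
\end{lemma}
\begin{proof}
Let $f$ be the restriction to $\Am_Z$ of the polynomial attached to $h$ by Theorem~\ref{th:knop}(b). By homogenization, every invariant polynomial on $\Am_Z$ is such a restriction.

Let $\xi$ be a rational point in the relative interior of $\Pi_Z$, and let $s$ be an eigensection of $\Om(k)$ of weight $k\xi$. By \eqref{eq:ample} for the open orbit, the order along each $B$-stable prime divisor is positive somewhere on $\Pi_Z$, hence at $\xi$. So $s$ vanishes outside the open $B$-orbit. View $s$ as a homogeneous function, and let $x$ maximize $|s(x)|^2/\|x\|^{2k}$. Then $x$ lies over the open $B$-orbit, and
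\[
\eta(x)=\tfrac1k\,d_x\log s\quad\text{on }T_x\widetilde Z_0 .
\]
It follows that $h(\eta(x))=f(\xi)$. It also follows that $\phi(x)$ restricts to $\xi$ on the Lie algebra of $B$. Since $\phi(x)$ is imaginary on the Lie algebra of $K$, we get $\phi(x)=\xi$. So the identity holds at $x$, and hence on $(K\times\C^\times)x$. By Theorem~\ref{th:moment}, the union of these sets over all $\xi$ is dense in the classical topology.
\end{proof}

Until Corollary~\ref{cor:same}, let $A'\subseteq T$ be any closed subgroup, $L=G_{A'}$, and $Y$ a component of $\Xh^{A'}$. Put
\[
J=\{i:Y\subseteq E_i\},\qquad Y_0=Y\setminus\bigcup_{i\notin J}E_i .
\]
The variety $Y$ is smooth and projective. At a point of $Y\cap E_i$, the group $A'$ acts nontrivially on the normal line of $E_i$ exactly if $i\in J$. So the $E_i$ with $i\notin J$ cut out a divisor with simple normal crossings on $Y$. Taking $A'$-invariants in the surjection of Theorem~\ref{th:log}, we see that $Y$ is a toroidal spherical $L$-variety with open orbit $Y_0$. We also see that, for $y\in Y_0$, the group $L_y$ maps onto the torus $(\C^\times)^J$ scaling the normal lines.

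Let $Y^-$ be the set of $B_L^-$-fixed points in $Y$. For $z\in Y^-$, Proposition~\ref{prop:local} shows that
\begin{equation}\label{eq:basis}
\text{the $\chi_i(z)$ with $i\in I(z)\setminus J$ form a basis of $\Mm_Y$.}
\end{equation}

\begin{prop}\label{prop:sheet}
There is a single $w\in W$ such that $W_Y\,\mu(Y^-)\subseteq wW_\Sigma\Pi$.
\end{prop}
\begin{proof}
By Remark~\ref{rem:generic}, we may assume that $\sum n_EE$ is very ample and embeds $\Xh$ in $\Pb(V)$. The orbit closure $Z=\bigcap_{i\in J}E_i$ satisfies $\Pi_Z\subseteq\Pi$, and $\Sigma_Z\subseteq\Sigma$ by \cite[Theorem~1.1]{GH}. As $\mu(Y^-)\subseteq\Pi_Y$, it is enough to find $w$ with $W_Y\Pi_Y\subseteq wW_Z\Pi_Z$.

The group $A'$ acts by one character $\theta$ on the lines of $V$ which belong to $Y$. So $\widetilde Y_0$ is a component of the fixed locus of $\widetilde A=\{(a,\theta(a)^{-1}):a\in A'\}$ in $\widetilde Z_0$. Every covector of $\widetilde Y_0$ extends uniquely to an $\widetilde A$-invariant covector of $\widetilde Z_0$. This defines an $L\times\C^\times$-equivariant morphism
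\[
\iota\colon T^*\widetilde Y_0\longrightarrow T^*\widetilde Z_0 .
\]
The compact part of $\widetilde A$ is Zariski dense and preserves the norm. So $\eta(y)$ is $\widetilde A$-invariant for $y\in\widetilde Y_0$. Consequently $\iota$ carries the covector $\eta(y)$ of $\widetilde Y_0$ to that of $\widetilde Z_0$. Moreover $\phi(y)$ is $A'$-invariant, so it coincides with the moment map for $L$. In particular $\xi^+\in\Pi_Z$ for all $\xi\in\Pi_Y$.

Choose $w\in W$ such that $w^{-1}\xi=\xi^+$ on a nonempty open subset of $\Pi_Y$. Then $w^{-1}\Am_Y\subseteq\Am_Z$. Let $f$ be a $W_Z$-invariant polynomial on $\Am_Z$, and choose $h$ for $f$ as in Lemma~\ref{lem:analytic}. Apply the same lemma to the $L$-variety $Y$ and the function $h\circ\iota$. We get a $W_Y$-invariant polynomial $f_Y$ on $\Am_Y$ with
\[
f_Y(\xi)=f(\xi^+)\qquad\text{for all }\xi\in\Pi_Y.
\]
The polynomials $f_Y$ and $f\circ w^{-1}$ agree on an open subset of $\Am_Y$, hence everywhere. For $u\in W_Y$ and $\xi\in\Pi_Y$ we obtain
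\[
f(w^{-1}u\xi)=f_Y(u\xi)=f_Y(\xi)=f(\xi^+).
\]
Invariant polynomials separate the orbits of a finite group, so $w^{-1}u\xi\in W_Z\xi^+$.
\end{proof}

\begin{cor}\label{cor:same}
All points $\nu'\in W_Y\,\mu(Y^-)$ are marked, and they have the same slice $\Delta(\nu')$.
\end{cor}
\begin{proof}
They are marked by \eqref{eq:lift} for $Y$ and Remark~\ref{rem:generic}. The difference of two of them lies in the rational subspace $\Mm_{Y,\R}$, hence so do the differences of their coefficients $\chi_i$. By \eqref{eq:basis}, each $\Mm(\nu')_\R$ contains $\Mm_{Y,\R}$. So all $\Am(\nu')$ coincide. Now apply Proposition~\ref{prop:sheet} and Lemma~\ref{lem:slice}(a).
\end{proof}

We now take $A'=A\cdot\lambda(\C^\times)$, so that $L$ is the Levi subgroup of $P$. Call $Y$ \emph{attracting} if, for all $i\in J$, the character of $A'$ on $\Om(E_i)|_Y$ is trivial on $A$ and has a value $a_i>0$ on $\lambda$. Let $N$ be the total space of $\bigoplus_{i\in J}\Om(E_i)|_Y$. Let $N_0\subseteq N$ be the set of points over $Y_0$ with all components nonzero. As noted above, $L$ acts transitively on $N_0$. The next statement refines a result of \cite{BL}.

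\begin{prop}\label{prop:cells}
Put $Y^+=\{x\in\Xh^A:\lim_{t\to0}\lambda(t)x\in Y\}$. If $Y$ is not attracting, then $Y^+\cap X_0$ is empty. If $Y$ is attracting, then $Y^+\cap X_0$ is a single $P$-orbit $O$, and $O/P_u\cong N_0$.
\end{prop}
\begin{proof}
By \cite{BB}, the fiber $Y_y^+$ over $y\in Y$ is equivariantly isomorphic to the part of $(T_y\Xh)^A$ of positive $\lambda$-weight. The canonical section $s_i$ of $\Om(E_i)$ restricts to a semi-invariant function on this vector space. For $i\notin J$ this function is constant, and it is zero exactly if $y\in E_i$. For $i\in J$ it is zero unless the character of $\Om(E_i)|_Y$ is trivial on $A$ and positive on $\lambda$. This proves the first assertion.

Let $Y$ be attracting. The $s_i$, $i\in J$, have independent differentials at $y$, so they are part of a system of homogeneous coordinates on $Y_y^+$. The morphism
\[
\pi\colon Y^+\to N,\qquad x\mapsto\Big(\lim_{t\to0}t^{-a_i}\lambda(t)s_i(x)\Big)_{i\in J},
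\]
is $L$-equivariant and $P_u$-invariant. It is surjective, its fibers are affine spaces, and $\pi^{-1}(N_0)=Y^+\cap X_0$. For $y\in Y_0$, the tangent space at $y$ to the fiber of $\pi$ is the part of $(\g y)^A$ of positive weight. This is the tangent space of $P_uy$. So the points of $Y_y^+$ whose $P_u$-orbit is open in their fiber of $\pi$ form an open $\lambda$-stable neighborhood of $y$, which must be all of $Y_y^+$. The fibers over $N_0$ are connected, so they are $P_u$-orbits.
\end{proof}

\begin{prop}\label{prop:a}
The $P$-orbits in $X_0^A$ correspond to the triples satisfying \eqref{eq:label}, and part~\textup{(a)} of Theorem~\ref{thm:1} holds.
\end{prop}
\begin{proof}
The sets $Y^+$ partition $\Xh^A$, so the orbits correspond to the attracting components. By \cite{BB}, every $Y$ contains exactly one $T$-fixed point $z$ at which all its tangent weights are $\succ0$. These weights are the roots of $L$ outside $\Psi_z$ and the $\chi_i(z)$, $i\in I(z)$, which are trivial on $A'$. Hence a fixed point is the distinguished point of an attracting component if and only if it satisfies \eqref{eq:label}. In that case $z\in Y^-$.

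As $N_0\to Y_0$ is a principal bundle under a torus, the colors of $N$ are pulled back from $Y$. So $N$ is a smooth toroidal embedding of $O/P_u$; it is spherical because $B_L$ has finitely many orbits on the fibers' base $Y_0$ and the argument of Proposition~\ref{prop:cells}, applied to a generic cocharacter near $\lambda$ which is dominant for $L$, gives an open orbit of $B_LP_u$ in $O$. At any $z'\in Y^-$, the normal weights of the boundary divisors of $N$ are the $\chi_i(z')$, $i\in I(z')$. Proposition~\ref{prop:local} gives
\begin{equation}\label{eq:lattice}
\Mm_O=\Mm(\mu(z'))\qquad\text{for all }z'\in Y^-.
\end{equation}
It also gives $S_O^p=S_L\cap\Psi_z$, which equals $S_L\cap\mu(z)^\perp$ by Lemma~\ref{lem:adm}.
\end{proof}

We keep $O$, $Y$, and $z$ as in this proof, and put $\nu=\mu(z)$.

\begin{prop}\label{prop:b}
The set of vertices of $\Phi$ is $W_Y\,\mu(Y^-)$. The $L$-dominant ones are the $\mu(z')$, $z'\in Y^-$, and their inner normal cones are the maximal cones of the fan of $Y$. Part~\textup{(b)} of Theorem~\ref{thm:1} holds.
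\end{prop}
\begin{proof}
We have $\langle\lambda,\chi_i(\nu)\rangle>0$ for $i\in J$, and $\langle\lambda,\chi_i(\nu)\rangle=0$ otherwise. So Lemma~\ref{lem:slice}(b) and \eqref{eq:basis} give $\Phi=\Delta(\nu)\cap(\nu+\Mm_{Y,\R})$. Let $z'\in Y^-$ and $u\in W_Y$. By Corollary~\ref{cor:same} and Lemma~\ref{lem:slice}(b), the point $u\mu(z')$ is a vertex of $\Phi$, with tangent cone generated by the $-u\chi_i(z')$, $i\in I(z')\setminus J$. By Proposition~\ref{prop:local}, its inner normal cone is the image under $u$ of the cone of the closed orbit $Lz'$. These images cover the whole space, since $Y$ is complete and $\Vm_Y$ is a fundamental domain. So there are no other vertices.

By \eqref{eq:lift} for $Y$, the point $u\mu(z')$ is conjugate under the Weyl group of $L$ to the $L$-dominant point $\mu(z')$. Hence it is $L$-dominant only if it equals $\mu(z')$. The crossing edges therefore correspond to the cones of codimension one of the fan of $Y$ which lie in the boundary of $\Vm_Y$. For such a cone in the wall $\sigma^\perp$, $\sigma\in\Sigma_Y$, the edge is $[\nu',s_\sigma\nu']$, and $\nu'-s_\sigma\nu'$ is a positive multiple of $\sigma$. Every wall occurs. Finally, $\Sigma_O=\Sigma_Y$ because $N_0\to Y_0$ is a principal bundle under a torus.
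\end{proof}

It remains to treat the colors. Let $\alpha\in\Sigma_O\cap S_L$, and let $[\nu',s_\alpha\nu']$ be a crossing edge, with $\nu'=\mu(z')$ and $z'\in Y^-$. By primitivity, $\alpha=\chi_i(z')$ for one index $i\notin J$. Let $Z$ be the component of $\Xh^{\ker\alpha}$ through $z'$. Since $A'\subseteq\ker\alpha$, we have $Z\subseteq Y$.

\begin{lemma}\label{lem:surface}
We have $Z\cong\Pb^1\times\Pb^1$, with the diagonal action of $G_{\ker\alpha}/\ker\alpha\cong\mathrm{PGL}_2$. Let $z^\pm$ be the two $T$-fixed points off the diagonal. Then the $\mu(z^\pm)$ are the points $\nu_\alpha^\pm$ of Theorem~\ref{thm:1}, and $\Mm_O=\Z\alpha\oplus\Mm(\nu_\alpha^\pm)$.
\end{lemma}
\begin{proof}
We have $-\alpha\in\Psi_{z'}$, and $\alpha\notin\Psi_{z'}$ because $(\nu',\alpha)>0$. So the tangent weights of $Z$ at $z'$ are the root $\alpha$ and $\chi_i(z')$. Thus $Z$ is a complete toroidal $\mathrm{PGL}_2$-surface with weight lattice $\Z\alpha$. Its generic stabilizer is a maximal torus or a maximal unipotent subgroup.

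In the second case $Z$ has a second closed orbit, with a fixed point $z''$ for the negative Borel subgroup. By Corollary~\ref{cor:same} for $Z$, the point $\mu(z'')$ is a vertex of $\Delta(\nu')$ on the line $\nu'+\R\alpha$, and it differs from $\nu'$. So it is $s_\alpha\nu'$, contradicting $(\mu(z''),\alpha)\ge0$. Hence $Z\cong\Pb^1\times\Pb^1$, and $Z\cap E_i$ is the diagonal.

Let $c^\pm$ be the line of a ruling which joins $z'$ to $z^\pm$. For every linearized line bundle $\Hm$ on $Z$ we have
\begin{equation}\label{eq:deg}
\Hm_{z'}-\Hm_{z^\pm}=(\Hm\cdot c^\pm)\,\alpha .
\end{equation}
So the $\mu(z^\pm)$ lie on the edge, and $s_\alpha$ exchanges them. We have $I(z^\pm)=I(z')\setminus\{i\}$, and the decomposition of $\Mm_O$ follows from \eqref{eq:deg} and \eqref{eq:lattice}.

Let $\mu(z_1)$ be any marked point on the edge whose lattice has smaller rank than $\Mm_O$. For all $j$ we have $\chi_j(z_1)\in\chi_j(z')+\Q\alpha$. This forces $I(z_1)=I(z')\setminus\{i\}$, so $z_1\in Wz^+$. Thus $\mu(z_1)$ has the same length as $\mu(z^+)$, and therefore it equals $\mu(z^+)$ or $s_\alpha\mu(z^+)$.
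\end{proof}

\begin{prop}\label{prop:c}
The two colors moved by $\alpha$ can be named $D_\alpha^\pm$ so that the following holds. If $\Hm$ is an $L$-linearized line bundle on $N$ and $s$ is a rational eigensection of weight $\xi$, then
\begin{equation}\label{eq:ord}
\ord_{D_\alpha^\pm}(s)=\langle\rho(D_\alpha^\pm),\xi-\Hm_{z^\pm}\rangle .
\end{equation}
Moreover, part~\textup{(c)} of Theorem~\ref{thm:1} holds.
\end{prop}
\begin{proof}
Regard $Z$ as a subvariety of the zero section of $N$. A boundary divisor of $N$ which does not contain $z'$ is disjoint from $Z$, since the diagonal is the only closed orbit of $Z$. A color $D'$ does not contain $z'$, so it restricts to an effective divisor on $Z$. Its degree on the diagonal is $\langle\alpha^\vee,\omega\rangle$, where $\omega$ is the weight of a section with divisor $D'$ (for a finite cover of $L$). By Section~\ref{sec:gen}, the bidegree of $D'$ is therefore $(1,0)$ or $(0,1)$ if $\alpha$ moves $D'$, and $(0,0)$ otherwise.

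Consider the eigenfunction of weight $\alpha=\chi_i(z')$. It has simple zeros along the two colors moved by $\alpha$. It has a simple pole along the boundary divisor which cuts out the diagonal, and order zero along the other boundary divisors through $z'$. So the bidegrees of the two colors add up to $(1,1)$. We name them so that $D_\alpha^\pm\cdot c^\pm=1$ and $D_\alpha^\pm\cdot c^\mp=0$.

Multiplying $s$ by an eigenfunction changes both sides of \eqref{eq:ord} by the same amount. By Proposition~\ref{prop:local}, we may thus assume that $s$ generates $\Hm$ at $z'$. Then $\xi=\Hm_{z'}$ and $\Hm\cdot c^\pm=\ord_{D_\alpha^\pm}(s)$. So \eqref{eq:ord} follows from \eqref{eq:deg} and $\langle\rho(D_\alpha^\pm),\alpha\rangle=1$.

For every $j$, the pullback of $\Om(E_j)|_Y$ to $N$ has a nonzero $L$-invariant section: the tautological one if $j\in J$, and the canonical one otherwise. For this section \eqref{eq:ord} reads $\langle\rho(D_\alpha^\pm),\chi_j(z^\pm)\rangle=0$.

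Finally, let $\alpha'\ne\alpha$ in $\Sigma_O\cap S_L$, and suppose for instance that $\rho(D_\alpha^+)=\rho(D_{\alpha'}^+)$. This form is $1$ on $\alpha'$, so $\alpha'$ moves $D_\alpha^+$. We have $\langle\rho(D_{\alpha'}^-),\alpha\rangle=\langle\alpha'^\vee,\alpha\rangle-1<0$, so $D_\alpha^+\ne D_{\alpha'}^-$. Hence $D_\alpha^+=D_{\alpha'}^+$.
\end{proof}

This completes the proof of Theorem~\ref{thm:1}.

\section{Proof of Theorem~\ref{thm:2}}\label{sec:p2}

Now $\lambda=0$. In the notation of Section~\ref{sec:p1} we have $J=\emptyset$, $O=Y_0$, $N=Y$, and $\Phi=\Delta(\nu)$. Fix a colored cone $(\Cm,\Fm)$ of $\overline{X_0}$, and let $X'\subseteq\overline{X_0}$ be the corresponding simple open subset. Let $Y'$ be the normalization of the closure of $O$ in $X'$. As the $X'$ cover $\overline{X_0}$, it suffices to determine the colored fan of $Y'$.

Let $U\subseteq\Xh$ be the open subset given by the cones of $\Ff$ contained in $\Cm$. The identity of $X_0$ extends to a proper morphism $U\to X'$ \cite[Theorems~4.1 and~4.2]{Kn91}. It induces a proper birational morphism $q\colon Y\cap U\to Y'$.

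The divisor $\sum_{D\in\Dm\setminus\Fm}D$ on $X'$ is Cartier and ample \cite[Section~2]{Br89}. So it defines an ample line bundle $\Hm'$ on $Y'$. Its support contains no $G$-orbit, so its pullback to $U$ has no boundary component. Thus $q^*\Hm'$ is the restriction of
\[
\Hm=\Om_{\Xh}\Big(\sum_{D\in\Dm\setminus\Fm}D\Big)\Big|_Y,\qquad\text{and }\ \Hm_y=\chi_\Fm(\mu(y))\ \text{ for }y\in Y^T.
\]

\begin{prop}\label{prop:theta}
A valuation $v\in\Vm_O$ has a center in $Y'$ if and only if $\tau(v)\in\Cm$. The polyhedron $\Theta$ is the set of $\xi$ such that $k\xi$ is the weight of a regular eigensection of $\Hm'^k$ for some $k>0$. The order of this section is $k\,o_v(\xi)$ along $v$, and a positive multiple of $o_{D'}(\xi)$ along a color $D'$.
\end{prop}
\begin{proof}
Let $v$ attain its minimum at the $L$-dominant vertex $\nu'$. By Proposition~\ref{prop:b}, we have $\nu'=\mu(z')$ with $z'\in Y^-$, and $v$ lies in the cone of $Lz'$. So the center of $v$ in $Y$ contains $z'$. By Proposition~\ref{prop:local}, the value of $v$ on a local equation of $E_i\cap Y$ is $-\langle v,\chi_i(\nu')\rangle$. Hence the generic point of the center lies in the $G$-orbit whose cone has $\tau(v)$ in its relative interior. This orbit lies in $U$ if and only if $\tau(v)\in\Cm$. As $q$ is proper, the first assertion follows.

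The rational eigensection of $\Hm$ of weight $\chi_\Fm(\nu')$ generates $\Hm$ at $z'$. This gives the order along $v$. The order along $D_\alpha^\pm$ is given by \eqref{eq:ord}. Any other color is the only one moved by its root $\alpha$, so the order along it is $k\langle\alpha^\vee,\xi\rangle$ or half of this, by Section~\ref{sec:gen}. Thus $\Theta$ describes the eigensections which are regular on $Y\cap U$. These are the ones which are regular on $Y'$, since $q$ is proper and birational and $Y'$ is normal.
\end{proof}

\begin{prop}
Let $v\in\tau^{-1}(\Cm)$, and let $O'\subseteq Y'$ be the orbit whose closure is the center of $v$. The colored cone of $O'$ is $(\Cm_v,\Fm_v)$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:theta}, the polyhedron $\Theta$ is also defined by the nonnegativity of the orders along the $B_L$-stable prime divisors of $Y'$. Its face $\Theta_v$ corresponds to the eigensections which do not vanish identically on $O'$. So the inequality of a divisor containing $O'$ is an equality on $\Theta_v$. By \eqref{eq:ample}, there is a point of $\Theta_v$ at which all other inequalities are strict. Hence $\Fm_v$ is the set of colors containing $O'$, and $\Cm_v$ is generated by the linear forms of all $B_L$-stable prime divisors containing $O'$. This is the definition of the colored cone of $O'$.
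\end{proof}

Every orbit closure of $Y'$ is the center of an invariant valuation, so Theorem~\ref{thm:2} follows.

\section{Examples}\label{sec:ex}

Example~\ref{ex:zero} shows a vertex which is not marked. Example~\ref{ex:par} lists the data of all orbits of a parabolic subgroup. Example~\ref{ex:fix} treats a centralizer which is not a Levi subgroup and illustrates Theorem~\ref{thm:2}.

\begin{example}\label{ex:zero}
Let $G=\mathrm{SL}_2\times\mathrm{SL}_2$, with simple roots $\alpha,\beta$, act on $X_0=\mathrm{PGL}_2$. Then $\Mm=\Z(\alpha+\beta)$, and $\Pi$ is a segment with $0$ as a vertex. The function $(1-e^\alpha)(1-e^\beta)/(1-e^{\alpha+\beta})$ changes sign under $-1\in W$. So $F_0=0$, in agreement with $X_0^T=\emptyset$.
\end{example}

\begin{example}\label{ex:par}
Let $G=\mathrm{Spin}_5$ and $X_0=\mathrm{SO}_5/\mathrm{GL}_2$. Write weights as $(x_1,x_2)=x_1\eps_1+x_2\eps_2$. The simple roots are $\alpha=\eps_1-\eps_2$ and $\eps_2$, and we put $\beta=\eps_1+\eps_2$. Here $\Mm=\Z^2$ and $\Sigma=\{\eps_1,\eps_2\}$. There are three colors $D,D^+,D^-$, with $\rho(D)=x_1-x_2$ and $\rho(D^\pm)=x_2$. Let $\Ff$ consist of the faces of $\Vm$, so that $v_i=-x_i$. Put
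\[
a=n_1+n_D+\tfrac12(n_{D^+}+n_{D^-}),\quad b=n_2+\tfrac12(n_{D^+}+n_{D^-}),\quad c=\tfrac12(n_{D^+}-n_{D^-}).
\]
We may assume $c>0$, and ampleness means $a>b>c$. Then $\Delta=[-a,a]\times[-b,b]$, and $\Pi$ is given by $c\le x_2\le b$ and $x_2\le x_1\le a$. All four vertices are marked, with $m(\nu)=1$ and $\Rm(\nu)=\{\Psi\}$:
\begin{center}
\begin{tabular}{llll}
\toprule
$\nu$&generators of $\Gamma_\nu$&$\Psi$&$\Mm(\nu)$\\
\midrule
$(a,b)$&none&$-R^+$&$\Z^2$\\
$(a,c)$&$\eps_2$&$\{-\alpha,-\beta,-\eps_1\}$&$\Z\eps_1$\\
$(b,b)$&$\eps_1$&$\{\pm\alpha,-\beta\}$&$\Z\beta$\\
$(c,c)$&$\eps_1,\beta$&$\{\pm\alpha\}$&$0$\\
\bottomrule
\end{tabular}
\end{center}
Take $A=1$ and $\lambda=x_1+x_2$, so that $S_L=\{\alpha\}$. Condition \eqref{eq:label} selects the seven points
\[
(a,b),\quad(a,\pm c),\quad(b,\pm b),\quad\pm(c,c).
\]
We have $S_O^p=\{\alpha\}$ for $(b,b)$ and $\pm(c,c)$, and $S_O^p=\emptyset$ for the others. The face $\Phi$ is a point, and so $\Sigma_O=\emptyset$, except for $\nu=(b,-b)$. There $\Phi$ is the crossing edge from $(b,-b)$ to $(-b,b)$. We get $\Mm_O=\Z\alpha$, $\Sigma_O=\{\alpha\}$, and $\nu_\alpha^\pm=\pm(c,-c)$, so $O/P_u\cong L/T$. The root $\alpha$ is long, while all $W$-conjugates of elements of $\Sigma$ are short.
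\end{example}

\begin{example}\label{ex:fix}
Keep $X_0$, and let $A$ be generated by an element on which $\eps_1$ and $\eps_2$ are $-1$. Take $P=L=G_A$, so that $S_L=\{\alpha,\beta\}$. Condition \eqref{eq:label} selects $(b,b)$ and $(b,-b)$, so $X_0^A$ has two components. For $\nu=(b,b)$ we get $\Mm_O=\Z\beta$, $\Sigma_O=\{\beta\}$, $S_O^p=\{\alpha\}$, and $\nu_\beta^\pm=\pm(c,c)$. The other component is obtained by exchanging $\alpha$ and $\beta$.

The space $X_0$ consists of the pairs of non-orthogonal lines in the symplectic space $\C^4$. Its embedding $X=\Pb^3\times\Pb^3$ has the colored cone $(\cone(v_1,\rho(D)),\{D\})$. For $\nu=(b,b)$ and $\langle v,\beta\rangle=-1$ we find $\tau(v)=v_2$, $\chi_\Fm(\nu)=\beta$, and $\chi_\Fm(\nu_\beta^\pm)=0$. So $\Theta=[0,\beta]$ and $\Theta_v=\{\beta\}$, and Theorem~\ref{thm:2} gives the colored cone $(\cone(v),\emptyset)$. Indeed, the closure of $O$ is $\Pb^1\times\Pb^1$, the set of pairs of lines in one eigenspace of $A$.
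\end{example}

\end{document}
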